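# Non-factorial terminal quartic threefolds via the double point formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaloghiros classified non-factorial terminal quartic threefolds by deforming Sarkisov links and solving Diophantine systems. We derive the classification from one inequality: a surface in $\mathbb P^4$ has a non-negative number of double points. The original statement omits some cases, among them the general determinantal quartic. We prove a corrected statement, for all terminal singularities and all ranks of the class group.

## 1. Introduction

We work over $\mathbb C$. The Main Theorem of [K] asserts that a terminal quartic $Y\subset\mathbb P^4$ satisfies one of the following:

1. it is factorial;
2. it contains a plane;
3. it contains an anticanonically embedded quartic del Pezzo surface, and $\operatorname{rk}\operatorname{Cl}Y=2$;
4. a small factorialisation is a conic bundle over $\mathbb P^2$, $\mathbb F_0$ or $\mathbb F_2$, and $\operatorname{rk}\operatorname{Cl}Y=2$ or $3$;
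5. it contains a scroll over a curve whose genus and degree appear in [K, Table 1].

The proof in [K] smooths a partial factorialisation and extends an extremal contraction over the smoothing. It then plays a two-ray game on the general fibre, specialises the link, and solves three families of Diophantine systems. It also uses Vologodsky's classification of flops between del Pezzo fibrations, which Fukuoka [Fk] showed to be incomplete.

I know of no other treatment in this generality. Smooth weak Fano threefolds of Picard number two were classified numerically, again by two-ray games, in [JPR, T, CM1]. Existence results are in [BL, ACM, Fk, CM2].

As in [K], a scroll is the exceptional divisor of a contraction.

**Definition.** Let $X\to Y$ be a small factorialisation, and $f:X\to V$ a birational morphism onto a terminal Gorenstein Fano threefold. Suppose that $f$ contracts at least one divisor, and none to a point. Let $E$ be the reduced exceptional divisor and $C=f(E)$. If $C$ is connected, we call $E\to C$ a *scroll*. Its general fibres are lines, by Proposition 4. Given $-K_V=rH$ with $H$ Cartier, put
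$$h=H^3,\qquad p=p_a(C),\qquad d=H\cdot C.$$

**Theorem.** *Let $Y\subset\mathbb P^4$ be a quartic with terminal singularities. Then one of the following holds.*

1. *$Y$ is factorial.*
2. *$Y$ contains a plane.*
3. *$\operatorname{rk}\operatorname{Cl}Y=2$, and both small factorialisations are del Pezzo fibrations of the same degree, $4$ or $6$. In degree $4$, $Y$ contains an anticanonically embedded smooth quartic del Pezzo surface.*
4. *A small factorialisation is a conic bundle over $\mathbb P^2$ or $\mathbb F_0$, and $\operatorname{rk}\operatorname{Cl}Y=2$ or $3$ respectively.*
5. *$Y$ contains a scroll from the table below, or one of the two degenerate entries of* [K, Table 1]: *a quadric (the entry $(0,0)$) or a projected Veronese surface (the entry* E2*).*

| $r$ | $h$ | $(p,d)$ |
|---|---|---|
| 1 | 8 | (0,1) |
| 1 | 10 | (0,2) |
| 1 | 12 | (0,3) |
| 1 | 14 | (0,4), (1,5) |
| 1 | 16 | (0,5), (1,6) |
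| 1 | 18 | (0,6), (1,7), (2,8) |
| 1 | 22 | (0,8), (1,9), (2,10), (3,11) |
| 2 | 3 | (1,5) |
| 2 | 4 | (1,7), (3,8)† |
| 2 | 5 | (1,9), (3,10)†, (5,11)†, (7,12) |
| 3 | 2 | (0,8)†, (3,9), (6,10)†, (9,11) |
| 4 | 1 | (3,8), (7,9), (11,10)† |

**Changes to the statement.** The theorem as printed in [K] is false (Example 7). We add the entries marked † and the degree $6$ in case 3. We delete $\mathbb F_2$ and eight entries of the original table. The curve $C$ is irreducible when the rank is two. In higher rank it may be reducible, and this cannot be avoided (Example 8).

**What is new in the proof.** The whole table comes from inequality (2) below, which involves one contraction and is solved by hand. No contraction is deformed, no link is specialised, and no classification of links is used. The only classifications we quote are (F2) and (F3) below, both of which [K] also needs. The longest step, Case III of §5, arises only in rank at least three. It repairs a gap in [K], explained after Example 8.

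The double point formula goes back to Severi, and was used to bound surfaces on hypersurfaces of $\mathbb P^4$ in [EP]. The use of an anticanonical K3 surface follows [BL, ACM].

## 2. Standard facts

Until §6, $Y$ is not factorial and contains no plane. We use the minimal model program (MMP) as in [KM], together with the following facts.

**(F1)** $Y$ has small factorialisations $\pi:X\to Y$. They are terminal and factorial, with $\operatorname{Pic}X=\operatorname{Cl}Y$. For any divisor $D$, every sequence of $D$-flops terminates [Ka; KM, Ch. 6]. As $X$ is weak Fano, it is rationally connected [Z], its nef cone is rational polyhedral, and its nef divisors are semiample.

For a threefold $W$, write $A_W=-K_W$ and $\deg D=A_W^2\cdot D$.

**(F2)** (Mori, Cutkosky [Cu; IP, §1.4].) Let $W\to W'$ be a $K$-negative extremal contraction of a terminal factorial threefold. If $\dim W'=2$, then $W'$ is smooth and the map is a conic bundle. If the map is birational, it contracts a prime divisor $E$ in one of two ways.

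- (E1) It is the blow-up of an integral local complete intersection curve $C$ in the smooth locus, and $\deg E=A_{W'}\cdot C+2-2p_a(C)$.
- $E$ goes to a point and has degree $4$ (E2), $2$ (E3, E4) or $1$ (E5).

Except in type E5, the threefold $W'$ is again terminal and factorial.

**(F3)** (Iskovskikh's list [IP], with Namikawa's smoothing [N, JR].) Let $V$ be a terminal Gorenstein Fano threefold with $\operatorname{Pic}V=\mathbb ZH$ and $-K_V=rH$. Then $(r,H^3)$ is one of
$$(1,2),(1,4),\dots,(1,18),(1,22);\quad (2,1),\dots,(2,5);\quad(3,2);\quad(4,1).$$

On $X$, put $A=A_X$ and $(D,D')=A\cdot D\cdot D'$. This is the intersection form on a general $S\in|A|$, which is a smooth quartic K3 surface. So the form is even and does not depend on the choice of $X$. Riemann–Roch reads
$$12\chi(D)=2D^3+3(D,D)+\deg D+c_2\cdot D+12,\qquad c_2\cdot A=24,$$
where $c_2$ is computed on a resolution that is an isomorphism over the smooth locus.

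Call a terminal factorial threefold $W$ *good* if $A_W$ is nef and big and every prime divisor has degree at least $2$. Each $X$ is good. The anticanonical morphism of a good threefold is small, so its target is a terminal Gorenstein Fano threefold. The next lemma is known [K0, P].

**Lemma 1.** *If $W$ is good and $\varphi:W\to W'$ is a birational $K$-negative extremal contraction, then $W'$ is good. Moreover $\deg\varphi(G)\ge\deg G$ for every non-exceptional prime divisor $G$.*

*Proof.* Type E5 does not occur. Write $\varphi^*A_{W'}=A_W+aE$ with $a>0$. The only curve on which $A_{W'}$ could be negative is the centre $C$ in type E1. But $A_{W'}\cdot C=\deg E+2p_a(C)-2\ge0$. So $A_{W'}$ is nef and big. Since $E\cdot G$ is an effective cycle,
$$(A_W+aE)^2G\ge(A_W+aE)A_WG\ge A_W^2G.\qquad\square$$

Call a prime divisor $G$ on $X$ *rigid* if $h^0(mG)=1$ for all $m\geq 1$. This does not depend on $X$. Exceptional divisors are rigid, and so is any prime divisor covered by curves on which it is negative.

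In particular, **an effective divisor $D$ with $(D,D)<0$ has a rigid component.** Indeed, some component has $(G,G)<0$, and $G$ is covered by the curves $G\cap S$.

**Lemma 2.** *Every rigid divisor $G$ is the exceptional divisor of a $K$-negative extremal contraction of some $X$.*

*Proof.* After flops, $G$ is $\pi$-nef. It is not nef, since it is not semiample. A $G$-negative extremal ray is then $K$-negative, and its curves lie in $G$. $\square$

## 3. The double point inequality and the table

**Lemma 3.** *Every nef divisor $D$ on $X$ satisfies*
$$q(D):=(\deg D)^2-4(D,D)-6\deg D+c_2\cdot D\ \ge\ 0.$$

*Proof.* Since $A^3=4$ and $c_2\cdot A=24$, we have $q(D+tA)=q(D)$ for all $t\in\mathbb Q$.

The fibres of $\pi$ have dimension at most one and $R^1\pi_*\mathcal O_X=0$. Hence $\pi$-nef line bundles are $\pi$-generated [VdB, §3.4]. After adding a multiple of $A$, we may assume that $D$ is big and $|D|$ is free.

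A general $T\in|D|$ is smooth, avoids $\operatorname{Sing}X$, and meets the $\pi$-exceptional curves transversally at general points. The map $u=\pi|_T:T\to\mathbb P^4$ is finite, and is an embedding over the complement of a finite set.

The differential $du$ is nowhere zero. Indeed, the pullback to $X$ of a general hyperplane section through a given point of $Y$ is normal [R, 1.14]. So $d\pi\ne0$ at a general point of each exceptional curve. Since $d\pi$ kills the direction of that curve, it is non-zero on $T$.

Thus the double point scheme of $u$, in the blow-up of $T\times T$ along the diagonal, is finite. By the double point formula [Fu, §9.3], its length is
$$(\deg T)^2-c_2(u^*T_{\mathbb P^4}-T_T).$$
On $T$ we have
$$c(u^*T_{\mathbb P^4}-T_T)=\frac{(1+A)^5(1+T)}{1+A+c_2},$$
whose term of degree two is $6A^2-c_2+4AT$. So the length is $q(T)$. $\square$

**Proposition 4.** *Let $f:X\to V$ be as in the Definition, with $C$ possibly disconnected, and put $\delta=\deg E$. The fibre over a general point of each component of $C$ is a line, and $A+E=rH$. Moreover*
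$$(E,E)=2p-2,\qquad rd=c_2\cdot E=\delta+2p-2,\qquad r^3h=2(\delta+p+1),\tag{1}$$
$$\delta(\delta-5r)\ \ge\ (8-2r)(p-1).\tag{2}$$
*If $C$ is connected and $(r,h)$ is in the list* (F3), *then $(p,d)$ is in the table.*

*Proof.* Over a general very ample surface in $V$, the map $f$ is a birational morphism of smooth surfaces with $-K$ relatively ample. Such a morphism is the blow-up of distinct points. This gives the first two assertions.

The curves contracted by $f$ form a family of dimension at most one, so a general $S\in|A|$ contains none of them. Also $R^1f_*\mathcal O(-S)=R^1f_*\omega_X=0$, so $\mathcal O_V\to f_*\mathcal O_S$ is onto. Hence $f|_S$ is a closed embedding, and it identifies the reduced curve $E\cap S$ with $C$. Adjunction on $S$ gives $(E,E)=2p-2$, and then $rd=(A+E,E)=\delta+2p-2$.

From $(A+E)^2E=0$ we obtain $E^3=-\delta-4(p-1)$ and $r^3h=(A+E,A+E)=2(\delta+p+1)$. Kawamata–Viehweg vanishing for $E=K_X+rH$ gives $\chi(E)=1$. Riemann–Roch now gives $c_2\cdot E=\delta+2p-2$. This proves (1). By Lemma 3,
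$$0\le r^2q(H)=r^2q(E/r)=\delta^2-8(p-1)-r(5\delta-2p+2),$$
which is (2).

If $C$ is connected, then $p\ge0$. Also $\delta\ge2$, and $d$ is a positive integer. So (1) and (2) say:

| $r$ | $\delta+p$ | integrality of $d$ | inequality |
|---|---|---|---|
| 1 | $h/2-1$ | automatic | $(\delta-2)(\delta-3)\ge6p$ |
| 2 | $4h-1$ | $p$ odd | $\delta(\delta-10)\ge4(p-1)$ |
| 3 | $26$ | $p\equiv0\pmod 3$ | $\delta(\delta-15)\ge2(p-1)$ |
| 4 | $31$ | $p\equiv3\pmod 4$ | $\delta\ge20$ |

The solutions are exactly the entries of the table in §1. $\square$

Suppose that some rigid divisor has degree $\delta\le5$, and contract it by Lemma 2. If it is neither a quadric nor of type E2, the contraction is of type E1, and its centre has positive anticanonical degree. Composing with the anticanonical morphism gives a scroll, for which we take $r=1$. By (2), $p\le1$, so $h\le14$, and case 5 holds. We may therefore assume:

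$$\text{every rigid divisor has degree at least }6.\tag{$*$}$$

## 4. Contractions of $X$

A *contraction* is a surjective morphism with connected fibres onto a normal projective variety.

Let $g:W\to B$ be a contraction of a good threefold onto a smooth surface. Let $\Delta$ be the reduced curve along which the fibres are singular. Over a general very ample curve $b$ lies a smooth conic bundle surface with $\Delta\cdot b$ singular fibres, each a pair of lines. This surface has $K^2=8(1-p_a(b))-\Delta\cdot b$. By adjunction and linearity, we get the usual formula
$$\deg g^*b=-(4K_B+\Delta)\cdot b\quad\text{for every divisor }b.\tag{3}$$

**Lemma 5.** *Let $g:X\to B$ be a contraction.*

*(a) If $g$ is birational and $\rho(B)=1$, then $B$ is a terminal Gorenstein Fano threefold.*

*(b) If $\dim B=2$, then $B$ is $\mathbb P^2$ or $\mathbb F_0$.*

*In both cases, no divisor is contracted to a point.*

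*Proof.* Run the MMP over $B$. By (F2) and Lemma 1, it is a chain $X=X_0\to\dots\to X_k$ of divisorial contractions of good threefolds.

(a) Both $K_{X_k}$ and $-K_{X_k}$ are nef over $B$. By the relative base point free theorem, $K_{X_k}$ is the pullback of a Cartier divisor, necessarily $K_B$. As $X_k$ is good, $X_k\to B$ is small. The claim follows.

(b) The MMP ends with a conic bundle $X_k\to B'$, where $B'$ is a smooth rational surface and $B'\to B$ is birational. Suppose that $B'$ contains a smooth rational curve $b$ with $b^2=-n<0$. By (3), its preimage in $X_k$ has degree at most $4(2-n)+n\le5$. The strict transform on $X$ of a component of this preimage is rigid, and has degree at most $5$ by Lemma 1. This contradicts $(*)$. So $B'$ is $\mathbb P^2$ or $\mathbb F_0$, and $B'=B$.

In both cases, the fibres of $X_k\to B$ have dimension at most one, and their curves have anticanonical degree at most $2$. Suppose that this holds for $X_i$. By $(*)$ and Lemma 1, the exceptional divisor of $X_{i-1}\to X_i$ has degree at least $6$. So this map is of type E1, and its centre has anticanonical degree at least $4$. The centre therefore lies in no fibre, and the property holds for $X_{i-1}$. By induction it holds for $X$. $\square$

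Put $\Theta(D)=2\deg D-c_2\cdot D$, so that $\Theta(A)=-16$.

**Lemma 6.** *(a) A general fibre $F$ of a contraction $X\to\mathbb P^1$ is a smooth del Pezzo surface with $\deg F\ge4$ and $\Theta(F)\ge0$. If $\deg F=4$, then $\pi$ embeds $F$ anticanonically.*

*(b) The preimage $L$ of a general line under a contraction $X\to\mathbb P^2$ has $\deg L=12-\deg\Delta\ge6$ and $\Theta(L)\ge0$.*

*Proof.* (a) The divisor $A|_F=-K_F$ is ample. The curve $F\cap S\subset\mathbb P^3$ is elliptic, so $\deg F\ge3$.

If $\deg F=3$, then $h^0(F,A)=4$. So $F$ lies in a hyperplane section, and the residual surface is a plane, which is excluded. If $\deg F=4$, then $F$ lies in no hyperplane section, since $F\not\sim A$. Hence $H^0(X,A)\cong H^0(F,A)$.

Finally, $c_2\cdot F=c_2(F)=12-\deg F$, so $\Theta(F)=3\deg F-12$.

(b) The curve $\Gamma=L\cap S\subset\mathbb P^3$ is smooth of genus $2$, so $\deg L\ge5$. If $\deg L=5$, then
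$$h^0(L,2A)\le1+h^0(\Gamma,A)+h^0(\Gamma,2A)=14<h^0(X,2A).$$
So $2A-L$ is effective, of degree $3$ and square $-2$. It has a rigid component, contradicting $(*)$.

Finally, $c_2\cdot L=c_2(L)+2=6+\deg\Delta$, so $\Theta(L)=3\deg L-18$. $\square$

## 5. Proof of the Theorem

Since $\rho(Y)=1$, the class $A$ spans an extremal ray of $\operatorname{Nef}X$. Call another extremal ray a *neighbour* if it spans a two-dimensional face together with $A$. A neighbour defines a contraction $X\to B$ with $\rho(B)=1$. This contraction factors through the small contraction $X\to Z$ defined by the face, and $\rho(Z)=2$.

### Case I: there is no rigid divisor

Every $K$-negative extremal contraction is of fibre type. If one maps onto a surface, Lemma 5 gives case 4. Otherwise the rank is two, and $X$ and its flop are del Pezzo fibrations, with general fibres $F$ and $F^+$. Put $n=\deg F$.

We claim that $F$ contains a line. If not, $F$ is $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$, and $K_F$ is divisible by $i=3$ or $i=2$ respectively. As $\operatorname{Br}\mathbb C(t)=0$, the same divisibility holds on the generic fibre. So $A+kF=iD$ for some integer $k$ and divisor $D$, and
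$$4+2kn=i^2(D,D).$$
This is impossible modulo $3$ if $n=9$, and modulo $8$ if $n=8$.

It follows that $\operatorname{Cl}Y=\mathbb ZA\oplus\mathbb ZF$, and likewise for $F^+$. So $F^+=mA\pm F$ with $m\ne0$. The conditions $(F^+,F^+)=0$ and $\deg F^+>0$ give
$$F^+=\tfrac n2A-F.$$
Thus $n$ is even and $\deg F^+=n$. If $n=8$, then $F\cong\mathbb F_1$, and the $(-1)$-curves of the fibres sweep out a rigid divisor. Hence $n\in\{4,6\}$, and case 3 holds by Lemma 6.

### Case II: some $X$ has a big neighbour

Let $f:X\to V$ be its contraction. It contracts a divisor, since $A$ is not a pullback from $V$. By Lemma 5(a), Proposition 4 applies.

Suppose that $C=C'\sqcup C''$. The image of $E=rH-A$ on $Z$ is Cartier. It is the disjoint union of its parts over $C'$ and $C''$, so each part is Cartier. The first part has degree $-1$ on a general line over $C'$, and degree $0$ on a general line over $C''$. This contradicts $\rho(Z/V)=1$.

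So $C$ is connected, and (F3) and Proposition 4 give case 5.

In rank two, a divisorial contraction defines a big neighbour. So the proof is already complete in that rank.

### Case III: there is a rigid divisor, but no $X$ has a big neighbour

**Step 1. Every rigid divisor $E$ satisfies $\deg E\ge14+2p$, where $(E,E)=2p-2$ and $p\ge0$.**

Contract $E$ on a suitable $X$. By $(*)$, this gives a scroll, as at the end of §3. Let $\ell$ be one of its lines.

The image of $\operatorname{Nef}X$ modulo $\mathbb RA$ is generated by the neighbours $N_i$. So
$$A+E=\sum a_iN_i-aA,\qquad a_i\ge0.\tag{4}$$
Intersecting with $\ell$ gives $a\ge0$. By Lemma 5, each $N_i$ defines a contraction onto $\mathbb P^1$ or $\mathbb P^2$. So $\Theta(N_i)\ge0$ by Lemma 6. By (1),
$$0\le\Theta(A+E)=\deg E-14-2p.$$

**Step 2. The structure of a contraction $g:X\to B$ onto a surface.**

Let $J\subset B$ be an irreducible curve with reducible preimage. Then $J\subset\Delta$ and $g^*J=E+E'$, where each summand contains one of the two lines over a general point of $J$. Each summand is negative on its own lines, so both are rigid. By Step 1, $\deg g^*J\ge28$.

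If $B=\mathbb P^2$, put $\kappa=\deg\Delta$. If $B=\mathbb F_0$, let $n_1,n_2\ge4$ be the degrees of the fibres of the two maps $X\to\mathbb P^1$. By (3), in these two cases,
$$\deg g^*\Delta=\kappa(12-\kappa)\le36\qquad\text{and}\qquad\deg g^*\Delta=32-2(n_1-4)(n_2-4)\le32.$$
So there is at most one such $J$.

Each step of the MMP over $B$ contracts one of the two components over such a curve. Hence, if $\rho(X)>\rho(B)+1$, then $J$ exists and $\rho(X)=\rho(B)+2$.

**Step 3. No $X$ has three distinct contractions onto $\mathbb P^1$.**

Suppose otherwise, and let $F_1,F_2,F_3$ be their fibres. By Lemma 5, any two of them are the two rulings of a contraction onto $\mathbb F_0$. So $(F_i,F_j)=2$ for $i\ne j$. Also $t=F_1F_2F_3>0$, because $\mathbb F_0$ has no third ruling. The Hodge index theorem for $A$ and $F_2+F_3$ on $F_1$ gives $2t\deg F_1\le16$, and likewise on $F_2$ and $F_3$.

If $t\ge2$, then all the $F_i$ have degree $4$ and equality holds. So $D=F_1+F_2+F_3-A$ is trivial on a general $F_1$, and is equivalent to a combination of components of fibres. These fibres are irreducible, since a proper component would be rigid of degree less than $4$. Thus $D$ is proportional to $F_1$. This contradicts $(D,D)=-8$.

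If $t=1$, then $X\to(\mathbb P^1)^3$ is birational, and it is not an isomorphism. Apply Step 2 to the first two factors. We find that $\rho(X)=4$ and that the unique exceptional divisor $E$ is a component of $g^*J$. Its lines are contracted, so $A+E=2(F_1+F_2+F_3)$. Hence $\deg E\ge20$ and $\deg E'\le12$, contradicting Step 1.

**Step 4. Conclusion.**

In (4), the class $\sum a_iN_i$ is big. Neither a single neighbour nor a combination of two pencils is big. So, by Step 3, $\rho(X)\ge3$ and some neighbour $L$ defines a contraction $g:X\to\mathbb P^2$.

By Step 2, $\rho(X)=3$ and $g^*J=E+E'$ for a curve $J$ of degree $j\le\kappa\le6$. The inequality $j(12-\kappa)\ge28$ forces $\kappa-j\le1$. Choose the notation so that $\delta=\deg E\ge\deg E'$.

Perform $E$-flops over $\mathbb P^2$ for as long as possible. They change only finitely many fibres, so $E$ stays negative on its general line. We can then contract $E$ over $\mathbb P^2$. This gives $X\to W\to\mathbb P^2$, where $W$ is an extremal conic bundle with discriminant $\Delta-J$.

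This discriminant is not a line. Otherwise, since double lines occur only over singular points of the discriminant, the components of the singular conics would form an étale double cover of $\mathbb P^1$. That cover splits, contradicting extremality.

So $j=\kappa\in\{4,5,6\}$. As $\operatorname{Br}\mathbb P^2=0$, we have $W=\mathbb P(\mathcal E)$ for a bundle $\mathcal E$ of rank two. Normalise its Chern classes $e_1,e_2$ so that $e_1\in\{0,-1\}$, and let $\xi$ be the tautological class. Then
$$A_W=2\xi+(3-e_1)L,\qquad A_W^3=54+2e_1^2-8e_2 .$$
By (1), $\delta+p=26+e_1^2-4e_2$.

Now $(E,E)-(E',E')=(E-E',jL)=0$, so $E$ and $E'$ have the same $p$. Their degrees add up to $32$, $35$ or $36$. Step 1, applied to $E'$, gives $16\le\delta+p\le22$. So $(e_1,e_2)$ is $(-1,2)$, $(0,1)$ or $(0,2)$.

If $(e_1,e_2)=(-1,2)$, then $A_W=2(\xi+2L)$ and $A_W^3=40$. So $E$ is a scroll with $(r,h)=(2,5)$, and case 5 holds by Proposition 4.

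In the other two cases, define a divisor $D$ and its direct image $\mathcal G$ on $\mathbb P^2$ as follows. The degree bounds come from $2\xi=A+E-3L$ and $\deg L\ge6$.

| $(e_1,e_2)$ | $D$ | $\mathcal G$ | $\chi(\mathcal G)$ | $(D,D)=A_W\cdot D^2$ | $\deg D$ on $X$ |
|---|---|---|---|---|---|
| $(0,1)$ | $\xi$ | $\mathcal E$ | $2-e_2=1$ | $-2$ | $\le4$ |
| $(0,2)$ | $2\xi+L$ | $(S^2\mathcal E)(1)$ | $9-4e_2=1$ | $-2$ | $\le10$ |

Since $\mathcal E$ is self-dual, $H^2(\mathcal G)$ is dual to the space of sections of a negative twist of $\mathcal G$. So $\chi(\mathcal G)>0$ forces $H^0(\mathcal G)\ne0$. Thus $D$ is effective, and it has a rigid component of degree at most $10$. This contradicts Step 1, and the Theorem is proved. $\blacksquare$

## 6. Why the statement had to change

This section is not used in the proof. Put $\operatorname{disc}D=(\deg D)^2-4(D,D)$.

**Example 7 (a counterexample to the statement in [K]).** Let $M$ be a general $4\times4$ matrix of linear forms on $\mathbb P^4$, and let $Y=\{\det M=0\}$. Then
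$$X=\{(x,v):M(x)v=0\}\subset\mathbb P^4\times\mathbb P^3$$
is a small resolution, so $Y$ is terminal. By the Lefschetz theorem, $\operatorname{Cl}Y=\mathbb ZA\oplus\mathbb ZH$, with $(A,A)=(H,H)=4$ and $(A,H)=6$. All squares are divisible by $4$, and
$$\operatorname{disc}(xA+yH)=20y^2.$$

A plane, a quadric, a quartic del Pezzo surface and a Veronese surface have discriminants $9$, $12$, $16$ and $24$. So none of them lies on $Y$. There is no conic bundle, since the rank is two and no class has square $2$.

By (1), a scroll on $Y$ has odd genus $p$. Also $p\ne1$, since $20y^2$ is never a non-zero square. By (1) again, the scrolls of [K, Table 1] with odd $p\ge3$ have discriminants
$$33,\ 48,\ 68,\ 96,\ 144,\ 225,\ 513,\ 528,\ 768.$$
None is divisible by $20$. So $Y$ satisfies none of the five alternatives of [K]. The projection $X\to\mathbb P^3$ gives our entry $(11,10)$.

**Example 8 (reducible curves are needed).** By [M], there is a K3 surface $S$ whose Picard lattice has a basis $A,H,H'$, with all three squares equal to $4$ and all three products equal to $6$. We may take these classes in the positive cone.

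All squares are divisible by $4$, so $S$ has no $(-2)$-curve. Moreover
$$\operatorname{disc}(xA+yH+zH')=16(y+z)^2+4(y-z)^2,$$
and the only values of this form below $52$ are $0,16,20$. So no non-zero isotropic class has degree $1$ or $2$, and $A$ is very ample [SD]. By symmetry, so is $H$.

Embed $S$ in $\mathbb P^3$ by $H$. General members $C_1\in|H+H'-A|$ and $C_2\in|3H-H'|$ are smooth and meet transversally. Let $Z$ be the blow-up of $\mathbb P^3$ along $C_1\cup C_2$. It has only nodes, and $S$ lifts to a member of $|-K_Z|$ with $-K_Z|_S=A$.

Since $H^1(\mathcal O_Z)=0$, the system $|-K_Z|$ is free. It maps $Z$ crepantly and birationally onto a quartic $Y$ with smooth hyperplane section $S$. A contracted divisor would be disjoint from $S$, which is impossible because $\operatorname{Cl}Z\to\operatorname{Pic}S$ is an isomorphism. So $Y$ is terminal, and $\operatorname{Cl}Y\cong\operatorname{Pic}S$ has rank three.

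No class has square $\pm2$. This excludes planes, quadrics, Veronese surfaces and conic bundles over $\mathbb P^2$. An isotropic class has $x\equiv y\equiv z\pmod2$, so its product with any class is divisible by $4$. This excludes conic bundles over $\mathbb F_0$ and $\mathbb F_2$.

For a scroll in our table, the pullback of $-K_V/r$ has square $rh$ and degree $r^2h-d$. The first must be divisible by $4$, and the second must be even. This leaves
$$(r;p,d)=(1;1,6),\ (2;3,8),\ (4;3,8),\ (4;11,10),$$
for which that class has discriminant $36,32,48,20$ respectively. Only the last is possible. Then $V=\mathbb P^3$, and $E$ is reducible because the rank is three.

In this example, no divisorial extremal contraction of any $X$ leads to an anticanonical model of Picard number one, since that would give an irreducible scroll in the table. The proof in [K] relies on the opposite assertion [K, Theorem 1.4].

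**Remark (the other additions).** The marked entries $(3,8)$, $(3,10)$, $(0,8)$, $(6,10)$ and $(11,10)$ are Nos. 67, 68, 71, 72 and 76 of [CM2]. Each occurs on both sides of the flop of a smooth weak Fano threefold of degree $4$ and Picard number two. The case of two sextic del Pezzo fibrations is (B-iii-3) of [Fk].

By [CHNP, §6], a general small deformation of each of these threefolds has an anticanonical K3 surface with the same Picard lattice as the threefold. These lattices have no isotropic class of degree $1$ or $2$, so the anticanonical models are quartics. I do not claim that the remaining entry $(5,11)$ is needed, or that every unmarked entry occurs.
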